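\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A method of cumulants in total variation\\ for vector-valued multiple integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
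Consider a vector of $d$ multiple integrals of orders at most $q$, and replace the Gaussian noise $X$ that drives it by $\rho Y+\sqrt{1-\rho^2}X$, where $\rho<1$ and $Y$ is any independent noise having the cumulants of $X$ up to order $K$. We prove that the law of the vector moves by at most $Ce^{-cK}$ in total variation, with constants depending only on $q$, $d$ and $\rho$. The coordinates of $Y$ may be dependent, the influences may be large, and the law of the vector may be singular. The exponential rate is optimal. When the cumulants do not match, we show that the Gram-Charlier expansion of order $K$ holds in total variation with a remainder of the same form. For lists of polynomials of fixed length and degree, this settles the Gaussian case of a question of Hsieh, Kane, Kothari, Li, Mohanty and Tiegel on the low-degree likelihood ratio. The proof combines an estimate for characteristic functions with a structure theorem, by which every polynomial vector is a function of a uniformly non-degenerate one and of boundedly many signs.\\

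\noindent{\bf Keywords:} Cumulants; Gram-Charlier expansion; Low-degree likelihood ratio; Malliavin matrix; Multiple integrals; Ornstein-Uhlenbeck semigroup; Total variation.\\

\noindent{\bf 2020 Mathematics Subject Classification:} 60F05; 60G15; 60H05; 60H07.}

\section{Introduction}\label{intro}

Let $N$ be a standard Gaussian vector of $\R^n$, with law $\gamma$, and let $F:\R^n\to\R^d$ be a polynomial map of degree at most $q$. Every vector of multiple Wiener-It\^o integrals of orders at most $q$ is a limit in $L^2$ of vectors $F(N)$, so that the relevant estimates are those which do not depend on $n$.

By the theorems of Nualart and Peccati \cite{NP} and of Peccati and Tudor \cite{PT}, cumulants of orders two and four decide whether a vector of multiple integrals is close to Gaussian. Building on \cite{NPRev}, Noreddine and Nourdin \cite{NN} turned this into an explicit bound, whose Wasserstein version requires an invertible covariance matrix. Most vectors $F(N)$ are far from Gaussian, however. For them, one can place the cumulant condition on the noise: if a random vector $Y$ shares finitely many cumulants with $N$, how close is the law of $F(Y)$ to that of $F(N)$? The invariance principles of \cite{MOO,NPRei,BC} give an answer when $Y$ has independent coordinates, each with a small influence on $F$. Without these assumptions, one has the following result.

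\begin{thm}[Kane \cite{K1}]\label{kane}
Suppose that any $K$ coordinates of $Y$ are independent and standard Gaussian, with $K\geq C_q\,\varepsilon^{-2^{O(q)}}$. Then $|P(p(Y)\leq0)-P(p(N)\leq0)|\leq\varepsilon$ for every real polynomial $p$ of degree at most $q$.
\end{thm}

In this setting the error cannot decay faster than a power of $K$ (see \cite[Section 1.1]{K3}). Moreover, cumulants alone give no control in total variation, because a finitely supported $Y$ can match any finite number of them. This leads one to add a small amount of Gaussian noise. For $\rho\in(0,1)$, we set
\[
Y_\rho=\rho Y+\sqrt{1-\rho^2}\,X,\qquad X\sim\gamma\mbox{ independent of }Y.
\]
Kane \cite{K2} showed that, for threshold tests, the error for $Y_\rho$ is smaller than any given power of $\rho$ as $\rho\to0$, once enough moments match. In \cite{K3} he obtained an error that is exponentially small in a power of $1/\rho$, for $q=2$ and a specially constructed $Y$.

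To measure how well the cumulants match, let $H_\mm$, $\mm\in\N^n$, be the monic Hermite polynomials, and let $(U_\rho)$ be the Ornstein-Uhlenbeck semigroup, so that $U_\rho H_\mm=\rho^{|\mm|}H_\mm$. When $Y$ has finite moments of order $K$, its {\it Gram-Charlier density} $\ell_K$ and the number $\chi_K$ are defined by
\begin{equation}\label{ell}
\ell_K=\sum_{|\mm|\leq K}\frac{E[H_\mm(Y)]}{\mm!}\,H_\mm,
\qquad
\chi_K=\chi_K(Y)=\|\ell_K-1\|_{L^2(\gamma)}.
\end{equation}
The coefficient of $H_\mm$ in $\ell_K$ is that of $u^\mm$ in $\exp\sum_{1\leq|{\bf k}|\leq K}(\kappa_{\bf k}(Y)-\kappa_{\bf k}(N))u^{\bf k}/{\bf k}!$, where $\kappa_{\bf k}$ denotes the joint cumulant. Thus $\chi_K=0$ exactly when $Y$ and $N$ have the same cumulants up to order $K$.

In statistics, $\ell_K$ is called the low-degree likelihood ratio, and a bound on $\chi_K$ is widely taken as evidence that $Y_\rho$ cannot be efficiently distinguished from $N$, see \cite{Hop,KWB}. Hsieh, Kane, Kothari, Li, Mohanty and Tiegel \cite[Section 1]{HKK} asked whether $\chi_K\to0$, with $K/\log n\to\infty$, forces $d_{TV}(F(Y_\rho),F(N))\to0$ for every list $F$ of low-degree polynomials, at least for permutation invariant $Y$. They treated two families of lists.

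\begin{thm}[see \cite{HKK}]\label{hkk}
Fix $\rho\in(0,1)$ and $q\geq1$. There exist $c,C>0$ such that, for large $n$, one has $d_{TV}(F(Y_\rho),F(N))\leq C(\chi_K^c+n^{-c})$ in each of the following cases:
\begin{enumerate}
\item[(i)] $F$ is the vector of symmetric polynomials of degree at most $q$, and $K\geq C\log n$;
\item[(ii)] the coordinates are the entries of a symmetric matrix, $F$ is the signed count of a fixed connected graph with $q$ edges, and $K\geq C\log n\log\log n$.
\end{enumerate}
\end{thm}

Our main result applies to every polynomial map, and $n$ does not appear in it.

\begin{thm}\label{main}
Fix $q,d\geq1$ and $\rho\in(0,1)$. There exist $c,C>0$, depending only on $(q,d,\rho)$, with the following property. For all $n,K\geq1$, every random vector $Y$ of $\R^n$ with finite moments of order $K$, every polynomial map $F:\R^n\to\R^d$ of degree at most $q$, and every Borel set $B\subset\R^d$,
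\begin{equation}\label{maineq}
\Big|P\big(F(Y_\rho)\in B\big)-E\big[\one_B(F(N))\,U_\rho\ell_K(N)\big]\Big|\leq C(1+\chi_K)\,e^{-cK}.
\end{equation}
In particular,
\begin{eqnarray}
d_{TV}\big(F(Y_\rho),F(N)\big)&\leq&\frac\rho2\,\chi_K+C(1+\chi_K)\,e^{-cK},\label{tv}\\
P\big(F(Y_\rho)\in B\big)&\leq&(1+\chi_K)\Big(P\big(F(N)\in B\big)^{1/2}+Ce^{-cK}\Big).\label{contig}
\end{eqnarray}
\end{thm}

For fixed $q$ and $d$, inequality (\ref{tv}) answers the question of \cite{HKK} in the Gaussian setting. No symmetry is needed, and $K$ may tend to infinity arbitrarily slowly. Inequality (\ref{contig}) covers the regime where $\chi_K$ is only bounded: as $K\to\infty$, the laws of $F(Y_\rho)$ are then contiguous to those of $F(N)$.

Let us state the consequence for multiple integrals. Let $X$ be an isonormal Gaussian process over a real Hilbert space $\HH$ with orthonormal basis $(e_i)_{i\geq1}$. Let $Y=(Y_i)_{i\geq1}$ be a random sequence, and put $\chi_K=\sup_n\chi_K(Y_1,\ldots,Y_n)$. The conditional expectation of a multiple integral $I_j(f)$ given $X(e_1),\ldots,X(e_n)$ is a polynomial in these variables. We evaluate this polynomial at the first $n$ coordinates of $Y_\rho$, and we denote by $I_j^{Y_\rho}(f)$ the limit in $L^2$ as $n\to\infty$.

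\begin{cor}\label{chaos}
Let $1\leq q_1,\ldots,q_d\leq q$ and $f_i\in\HH^{\odot q_i}$. If $K\geq2q$ and $\chi_K<\infty$, then the limits above exist and
\[
d_{TV}\Big(\big(I^{Y_\rho}_{q_i}(f_i)\big)_{i\leq d},\big(I_{q_i}(f_i)\big)_{i\leq d}\Big)\leq\frac\rho2\,\chi_K+C(1+\chi_K)\,e^{-cK}.
\]
If $Y$ has standard Gaussian cumulants up to order $K$, the bound is $Ce^{-cK}$, whatever the kernels.
\end{cor}

\begin{remark}\label{rem}
{\rm
1. The exponential rate cannot be improved, even for $n=d=q=1$ and $\chi_K=0$. See Section \ref{last}.

2. The laws of $Y_\rho$ and $N$ themselves may be nearly singular while $\chi_K=0$. This happens when $Y$ has i.i.d.\ non-Gaussian coordinates with $K$ Gaussian moments and $n$ is large. In particular, the constants must depend on $d$.

3. For an independent random shift $S$, the extra noise is already present, since $S+N$ has the law of $Y_\rho$ for $Y=S/\rho+N$. In that case $\chi_K^2=\sum_{j=1}^K\rho^{-2j}E[\langle S,S'\rangle^j]/j!$, with $S'$ an independent copy of $S$ (see \cite{KWB}).

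4. Our constants are not explicit. Hence we do not recover the version of Theorem \ref{hkk}(i), also proved in \cite{HKK}, in which $q$ grows with $n$.
}
\end{remark}

Theorem \ref{main} is deduced from two statements. The first is analytic, and its constants do not depend on $d$.

\begin{thm}\label{phase}
Fix $q\geq1$ and $\rho\in(0,1)$. There exist $c,C>0$, depending only on $(q,\rho)$, such that the following holds for all $n$, $K$ and $Y$ as in Theorem \ref{main}. Write
\begin{equation}\label{Lambda}
\Lambda_\rho(g)=E[g(Y_\rho)]-\int g\,U_\rho\ell_K\,d\gamma.
\end{equation}
\begin{enumerate}
\item[(i)] For every real polynomial $p$ of degree at most $q$,
\[
|\Lambda_\rho(e^{ip})|\leq C(1+\chi_K)\big(1+\|p\|_{L^2(\gamma)}\big)e^{-cK}.
\]
\item[(ii)] Let $d\geq1$, let $F_1,\ldots,F_d$ be real polynomials of degree at most $q$ with $\|F_i\|_{L^2(\gamma)}\leq1$, and let $h:\R^d\to[-1,1]$ be $1$-Lipschitz. Then
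\[
|\Lambda_\rho(h\circ F)|\leq Cd\,(1+\chi_K)\,e^{-cK/d}.
\]
\end{enumerate}
\end{thm}

The passage from Lipschitz test functions to total variation usually requires a lower bound on the determinant of the Malliavin matrix $\Gamma_F=(\langle\nabla F_i,\nabla F_j\rangle)_{i,j}$. Nourdin, Nualart and Poly \cite{NNP} proved that this determinant vanishes identically if and only if the $F_i$ satisfy a polynomial relation of bounded degree. Our second statement deals with all the nearly degenerate vectors at once.

\begin{thm}\label{structure}
Fix $q,d\geq1$. There exist an integer $m$ and a number $a>0$, depending only on $(q,d)$, with the following property. For every $n$ and every non-constant polynomial map $F:\R^n\to\R^d$ of degree at most $q$, there are real polynomials $G_1,\ldots,G_r$ and $S_1,\ldots,S_M$, of degree at most $m$ and of norm one in $L^2(\gamma)$, with $r\leq d$ and $M\leq m$, such that:
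\begin{enumerate}
\item[(i)] $E[\det\Gamma_G(N)]\geq a$, where $G=(G_1,\ldots,G_r)$;
\item[(ii)] on the set $\{S_1\cdots S_M\neq0\}$, the map $F$ is a Borel function of $G$ and of the signs of $S_1,\ldots,S_M$.
\end{enumerate}
\end{thm}

Some of the devices below have a history. Lowering the degree of a phase by taking a squared modulus is Weyl's differencing, which was applied to pseudorandom inputs over finite fields in \cite{BV,Vio}. The conformal mapping argument of Lemma \ref{approx} is in the spirit of \cite{MN}. Random sections of Gaussian polynomials appear in \cite{GKR}, and the integration by parts of Section \ref{proofmain} follows \cite{NNP}.

Section \ref{prelim} collects what we need about the Ornstein-Uhlenbeck semigroup. Theorem \ref{phase} is proved in Section \ref{proofphase}. Section \ref{vector} contains the proofs of Theorem \ref{structure}, Theorem \ref{main} and Corollary \ref{chaos}.

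\section{Preliminaries on the Ornstein-Uhlenbeck semigroup}\label{prelim}

We refer to \cite{Jan} for the standard facts used in this section. The norm of $L^r(\gamma)$ is written $\|\cdot\|_r$, and we keep this notation for functions of several independent standard Gaussian vectors. We let $\PP_k$ be the space of complex polynomials of degree at most $k$, and $J_j$ the projection on the $j$th Wiener chaos. For $s\in[-1,1]$,
\[
U_sf(y)=E\big[f\big(sy+\sqrt{1-s^2}\,N\big)\big]
\]
defines a contraction of each $L^r(\gamma)$, equal to $\sum_js^jJ_j$ on $L^2(\gamma)$. The positive constants $c,C$ may change from line to line. They never depend on $n$, $K$ or $Y$.

Hypercontractivity gives, for $R\in\PP_k$ and $r\geq2$,
\begin{equation}\label{hyper}
\|R\|_r\leq(r-1)^{k/2}\|R\|_2,\qquad\|R\|_2\leq3^k\|R\|_1.
\end{equation}
It also shows that $J_j$ has norm at most $C_r^{\,j}$ on $L^r(\gamma)$, $1<r<\infty$. For $R\in\PP_k$ and for a vector field $v$ with components in $\PP_k$, one has
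\begin{equation}\label{grad}
\big\||\nabla R|\big\|_2^2\leq k\|R\|_2^2,\qquad
\big\|\langle x,v\rangle-{\rm div}\,v\big\|_2^2\leq(k+1)\big\||v|\big\|_2^2.
\end{equation}
We also use the pointwise bound $|\nabla U_sf|^2\leq s^2(1-s^2)^{-1}U_s|f|^2$.

Three further results are needed. The reverse hypercontractive inequality \cite{Bor,MORSS} implies that, for Borel sets $A,A'$ and $s\in(0,1)$,
\begin{equation}\label{reverse}
\int_{A'}U_s\one_A\,d\gamma\geq\big(\gamma(A)\gamma(A')\big)^{1/(1-s)}.
\end{equation}
The Carbery-Wright inequality \cite{CW} states that, for a real $S\in\PP_k$ with $\|S\|_2=1$,
\begin{equation}\label{cw}
\gamma(|S|\leq\varepsilon)\leq Ck\,\varepsilon^{1/k}.
\end{equation}
Finally, for $1<r<\infty$, the map $s\mapsto U_s$ extends holomorphically to a complex neighbourhood of $[0,1)$, as a locally bounded family of operators on $L^r(\gamma)$. Neither the neighbourhood nor the bounds depend on $n$. Near a point of $(0,1)$ this is Stein's analyticity theorem \cite[Chapter III, Section 2]{Ste}, and near $0$ it follows from the bound on $J_j$.

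The first lemma replaces the truncation of the chaos expansion, which is not suitable in $L^r$ when $\tau$ is close to $1$.

\begin{lemma}\label{approx}
Fix $1<r<\infty$ and $\tau\in(0,1)$. For every $f\in L^r(\gamma)$ and $m\geq0$, there exists $\varphi\in\PP_m$ such that
\[
\|U_\tau(f-\varphi)\|_r\leq Ce^{-cm}\|f\|_r,\qquad\|\varphi\|_2\leq C^{m+1}\|f\|_r,
\]
where $c,C$ depend only on $(r,\tau)$.
\end{lemma}
{\it Proof}. Take a thin open rectangle containing $[0,\tau]$ on which $z\mapsto U_z$ is holomorphic and bounded, and a conformal map $\psi$ from the unit disc onto it with $\psi(0)=0$. Write $U_{\psi(w)}f=\sum_jw^jg_j$. Cauchy's estimates give $\|g_j\|_r\leq C\|f\|_r$. Near $w=0$ the same function equals $\sum_i\psi(w)^iJ_if$, so that $g_j\in\PP_j$. Let $w_0=\psi^{-1}(\tau)$, and define $\varphi\in\PP_m$ by $U_\tau\varphi=\sum_{j\leq m}w_0^jg_j$. The first bound holds because $|w_0|<1$. The second follows from $\|\varphi\|_2\leq\tau^{-m}\|U_\tau\varphi\|_2$ and (\ref{hyper}).\fin

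\begin{lemma}\label{propag}
Fix $1<r\leq2$, $C_0\geq1$ and $c_0>0$. Let $\zeta>0$, and let $b$ satisfy $\|b\|_r\leq C_0$ and, for all $m,j\geq0$,
\[
\inf_{R\in\PP_m}\|b-R\|_r\leq C_0e^{-c_0m},\qquad\|J_jb\|_2\leq C_0^{j+1}\zeta.
\]
Then $\|b\|_r\leq C\zeta^c$, where $c,C$ depend only on $(r,C_0,c_0)$.
\end{lemma}
{\it Proof}. We may assume $\zeta\leq1$. Write $b=\sum_mb_m$ with $b_m\in\PP_m$ and $\|b_m\|_r\leq Ce^{-c_0m}$. The $L^r$-valued polynomial $z\mapsto U_zb_m$ has degree at most $m$ and is bounded by $\|b_m\|_r$ on $[-1,1]$. By Bernstein's lemma, it is bounded by $e^{c_0m/2}\|b_m\|_r$ inside the ellipse with foci $\pm1$ whose semi-axes add up to $e^{c_0/2}$. Hence $z\mapsto\sum_mU_zb_m$ is holomorphic and bounded by $C$ in this ellipse. Its Taylor coefficients at $0$ are the $J_jb$, so it is bounded by $C\zeta$ on a fixed small disc around $0$. The two-constants theorem, applied at $z=1$, gives the result.\fin

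\begin{lemma}\label{harnack}
Fix $q\geq1$ and $\eta\in(0,1/2)$. If $R\in\PP_q$ and $\|f\|_2\leq1$, then
\[
\|U_{1/2}(Rf)\|_2\leq C_{q,\eta}\,\|R\|_2\,\|U_{1/2}f\|_2^{1-2\eta}.
\]
\end{lemma}
{\it Proof}. H\"older's inequality and (\ref{hyper}), with the exponent $1+4^\eta$ on $J_jf$, yield $\|RJ_jf\|_2\leq C2^{\eta j}\|R\|_2\|J_jf\|_2$. The product $RJ_jf$ has no chaotic component of order less than $j-q$. Since $\|J_jf\|_2\leq1$, we get
\[
\|U_{1/2}(RJ_jf)\|_2\leq C\|R\|_2\,2^{-(1-\eta)j}\|J_jf\|_2\leq C\|R\|_2\,2^{-\eta j}\big(2^{-j}\|J_jf\|_2\big)^{1-2\eta}.
\]
It remains to use $2^{-j}\|J_jf\|_2\leq\|U_{1/2}f\|_2$ and to sum over $j$.\fin

We close this section with a normalization.

\begin{defi}
A random vector $Y$ is $K$-admissible if it has finite moments of order $K$ and $\|\ell_K\|_2\leq2$.
\end{defi}

It suffices to prove (\ref{maineq}) and Theorem \ref{phase} for $K$-admissible vectors. Indeed, let $\mu$ be the law of $Y$ and let $w=(1+\chi_K)^{-1}$. The law $w\mu+(1-w)\gamma$ has Gram-Charlier density $1+w(\ell_K-1)$, so it is $K$-admissible, and its functional (\ref{Lambda}) is $w\Lambda_\rho$.

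By definition, $E[R(Y)]=\int R\,\ell_K\,d\gamma$ for $R\in\PP_K$. Thus $Y_s$ has Gram-Charlier density $U_s\ell_K$, and $\Lambda_s$ vanishes on $\PP_K$. If $Y$ is $K$-admissible, then so is $Y_s$, and
\begin{equation}\label{square}
E\big[|R(Y)|^2\big]\leq2\|R\|_4^2\leq2\cdot3^k\|R\|_2^2,\qquad R\in\PP_k,\ 2k\leq K.
\end{equation}

\section{Proof of Theorem \ref{phase}}\label{proofphase}

We prove part (i) in a form that allows polynomial weights, as the induction requires.

\begin{prop}\label{weighted}
Fix $q\geq0$ and $\rho\in(0,1)$. There exist $c,C>0$, depending only on $(q,\rho)$, such that
\begin{equation}\label{W}
|\Lambda_\rho(Re^{ip})|\leq C^{k+1}\|R\|_2\,(1+\|p\|_2)\,e^{-cK}
\end{equation}
whenever $Y$ is $K$-admissible, $p\in\PP_q$ is real, $R\in\PP_k$ and $2k\leq K$.
\end{prop}

For $q=0$ the left-hand side vanishes. In Sections \ref{lower}--\ref{induction} we fix $q\geq1$ and assume the proposition in degree $q-1$, for every $\rho\in(0,1)$. We put
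\[
f=e^{ip},\qquad t=1+\|p\|_2.
\]
A quantity is called {\it negligible} if its modulus is at most $Ct^Ce^{-cK}$. Fixed positive powers of negligible quantities are negligible. By (\ref{square}), the left-hand side of (\ref{W}) never exceeds $C^{k+1}\|R\|_2$. Since $\min(1,x)\leq x^{1/C}$ for $C\geq1$, we may assume that $K$ is large, and it is enough to prove (\ref{W}) with $t^C$ in place of $t$.

The idea is as follows. The top-degree part of $p$ cancels in the squared modulus of a Gaussian average of $f$. The induction hypothesis therefore controls such an average, except for a factor of modulus one. We recover this factor by following the average while the noise decreases. For this we need to know that the average does not come too close to zero on the way.

\subsection{Functions of lower order}\label{lower}

We say that a function $H$ on $\R^n$ is {\it of lower order}, with weight $Q$, if
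\[
H(z)=E\big[Q(z,\xi)\,e^{i\Pi(z,\xi)}\big].
\]
Here $\xi$ is a standard Gaussian vector of some finite dimension, $Q$ is a polynomial, and $\Pi$ is a real polynomial of degree at most $q-1$ in $z$, with $\|\Pi\|_2\leq6t$.

Let $H$ be a sum of at most four such functions, with weights of degree at most $k\leq K/2$ and of $L^2$-norm at most $M$. We apply the induction hypothesis for each value of $\xi$, and we integrate in $\xi$ using the Cauchy-Schwarz inequality. As $\|U_s\ell_K\|_2\leq2$, we obtain
\begin{equation}\label{star}
\big|E[H(Y_s)]\big|\leq2\|H\|_2+C^{k+1}Mt\,e^{-cK}
\end{equation}
for every $K$-admissible $Y$, with constants depending only on $q$ and $s\in(0,1)$.

The basic example is, for $\tau\in(0,1)$,
\[
|U_\tau f(z)|^2=E\exp\Big(ip\big(\tau z+\sqrt{1-\tau^2}\,\xi_1\big)-ip\big(\tau z+\sqrt{1-\tau^2}\,\xi_2\big)\Big),
\]
where the terms of degree $q$ in $z$ cancel. Note also that $U_s$ preserves functions of lower order, together with the norm of the weight and the bound on its degree.

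\subsection{A small ball estimate}

\begin{lemma}\label{small}
Fix $\alpha_1\in(0,1)$. There exist $c_*\in(0,1]$ and $C$, depending only on $(q,\alpha_1)$, such that
\[
P\big(U_\alpha(|U_\tau f|^2)(Y)\leq\delta\big)\;\|U_\tau f\|_2^2\leq C\big(\delta+te^{-c_*K}\big)^{c_*}
\]
for all $\alpha\in[0,\alpha_1]$, $\tau\in(0,1)$, $\delta>0$ and every $K$-admissible $Y$.
\end{lemma}
{\it Proof}. Set $s=\sqrt{\alpha_1}$, $h_1=U_{\alpha/\alpha_1}(|U_\tau f|^2)$ and $h=U_sh_1$. These two functions take values in $[0,1]$, have mean $\beta=\|U_\tau f\|_2^2$, and are of lower order with weight $1$. The event under study is $\mathcal A=\{U_sh(Y)\leq\delta\}$, and we let $\pi$ be its probability.

By (\ref{square}) and the Hahn-Banach theorem, there is a real function $g_0$ with $\|g_0\|_{4/3}\leq\sqrt2$ such that
\[
E[\one_{\mathcal A}R(Y)]=\int Rg_0\,d\gamma\qquad\mbox{for every polynomial $R$ of degree at most $K/2$.}
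\]
Put $g=U_sg_0$ and $b=hg$. We bound $\|b\|_1$ from above and from below.

\smallskip
{\it Step 1: the chaotic components of $b$ are small.}
Let $m=\lfloor c_1K\rfloor$, where $c_1\leq1/4$ is a small constant. Let $j\leq m$, and let $R\in\PP_j$ satisfy $\|R\|_2=1$. Lemma \ref{approx} provides $\varphi\in\PP_m$, with $\|\varphi\|_2\leq C^{m+1}$, such that $u=U_{\sqrt s}(Rh-\varphi)$ satisfies $\|u\|_4\leq C3^{j/2}e^{-cm}$. The function $|u|^2$ is a sum of four functions of lower order, whose weights have degree at most $2m$ and norm at most $C^{m+1}$. If $c_1$ is small enough, (\ref{star}) gives
\[
E\big[|u(Y_{\sqrt s})|^2\big]\leq2\|u\|_4^2+C^{m+1}te^{-cK}\leq C^{j+1}te^{-c'K}.
\]
Now $U_s(Rh)=U_s\varphi+U_{\sqrt s}u$, and $U_s\varphi$ is a polynomial of degree at most $K/2$. Hence
\begin{eqnarray*}
\int Rb\,d\gamma&=&\int U_s(Rh)\,g_0\,d\gamma\\
&=&E\big[\one_{\mathcal A}\,U_s(Rh)(Y)\big]-E\big[\one_{\mathcal A}\,U_{\sqrt s}u(Y)\big]+\int(U_{\sqrt s}u)\,g_0\,d\gamma.
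\end{eqnarray*}
Since $|U_s(Rh)|^2\leq U_s(|R|^2)\,U_sh$, the first term is at most $(2\cdot3^j\delta)^{1/2}$ in modulus, by (\ref{square}) for $Y_s$. The second is at most $E[|u(Y_{\sqrt s})|^2]^{1/2}$, and the third is at most $\sqrt2\|u\|_4$. Therefore
\begin{equation}\label{Jb}
\|J_jb\|_2\leq C^{j+1}\zeta,\qquad\zeta=\big(\delta+te^{-cK}\big)^{1/2}.
\end{equation}
For $j>m$ we have $j>c_1K$, and $\|J_jb\|_2\leq3^{j/2}\|b\|_{4/3}\leq\sqrt2\,3^{j/2}e^{j}e^{-c_1K}$. After adjusting the constants, (\ref{Jb}) thus holds for every $j$.

\smallskip
{\it Step 2: $b$ is small.}
By Lemma \ref{approx}, polynomials approximate $h=U_sh_1$ in $L^{20}$, and $g=U_sg_0$ in $L^{4/3}$, at a rate that is geometric in the degree. By H\"older's inequality, the same is true of $b$ in $L^{5/4}$. Lemma \ref{propag} and (\ref{Jb}) yield $\|b\|_1\leq C\zeta^c$.

\smallskip
{\it Step 3: the lower bound.}
The set $A=\{h_1\geq\beta/2\}$ has measure at least $\beta/2$. Since $\int g\,d\gamma=\pi$, the set $A'=\{|g|\geq\pi/2\}$ satisfies $\pi/2\leq\int_{A'}|g|\,d\gamma\leq\sqrt2\,\gamma(A')^{1/4}$. By (\ref{reverse}),
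\[
\|b\|_1\geq\frac{\beta\pi}4\int_{A'}U_s\one_A\,d\gamma\geq c(\beta\pi)^C.
\]
Comparing with Step 2 finishes the proof.\fin

\subsection{The induction step}\label{induction}

Let $s=\sqrt\rho=\sin\theta_1$, with $\theta_1\in(0,\pi/2)$, and let $Z=Y_s$. Then $Z$ is $K$-admissible and $Z_s$ has the law of $Y_\rho$. For a function $g$ on $\R^n$ and $\theta\in[0,\theta_1]$, put
\[
g_\theta(z,x)=g(z\sin\theta+x\cos\theta).
\]
Let $V$ denote $U_{1/2}$ acting in the variable $x$. The definition of $U_s$ gives
\begin{equation}\label{mehler}
Vg_\theta(z,x)=(U_{\tau_\theta}g)(z\sin\omega_\theta+x\cos\omega_\theta),
\end{equation}
where $\tau_\theta=(\sin^2\theta+\frac14\cos^2\theta)^{1/2}$ and $\omega_\theta=\arctan(2\tan\theta)$. Both parameters are smooth and increasing in $\theta$, with $\frac12\leq\tau_\theta\leq\tau_{\theta_1}<1$ and $\omega_{\theta_1}<\pi/2$.

Fix $\tau\in(\tau_{\theta_1},1)$. Let $m=\lfloor c_2K\rfloor$, where $c_2$ is a small constant chosen in Step 2. By Lemma \ref{approx}, there exists $\varphi\in\PP_m$ with $\|U_\tau(f-\varphi)\|_8\leq Ce^{-cm}$ and $\|\varphi\|_2\leq C^{m+1}$. For each $z$, define the following elements of $L^2(\gamma)$:
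\[
\Psi_\theta(z)=Vf_\theta(z,\cdot),\qquad\Phi_\theta(z)=V\varphi_\theta(z,\cdot),\qquad W_\theta(z)=\Phi_\theta(z)-\Psi_\theta(z).
\]
They are continuously differentiable in $\theta$, because $f$, $\varphi$ and their derivatives grow polynomially. In this subsection a prime means $\partial/\partial\theta$. For these elements, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ stand for the norm and the inner product in the variable $x$. Set
\begin{equation}\label{A}
A_\theta(z)=|\Psi_\theta(z)|^2=U_{\sin\omega_\theta}\big(|U_{\tau_\theta}f|^2\big)(z).
\end{equation}
We have $0<A_\theta\leq1$, since $f$ has modulus one and $V$ is an injective contraction. At $\theta=0$ none of these objects depends on $z$, and we write $a=A_0=\|U_{1/2}f\|_2^2$.

Our goal is to show that $E[|W_{\theta_1}(Z)|^2]$ is negligible.

\smallskip
{\it Step 1: estimates under the Gaussian measure.}
Uniformly in $\theta$, we claim that
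\begin{equation}\label{gauss}
\big\||W_\theta|\big\|_8+\big\||W_\theta'|\big\|_8\leq Ce^{-cm}.
\end{equation}
Let $u=U_\tau(\varphi-f)$ and $\sigma=\tau_\theta/\tau$. By (\ref{mehler}), $W_\theta(z)(x)$ is the value of $U_\sigma u$ at $z\sin\omega_\theta+x\cos\omega_\theta$, which gives the first bound. The derivative in $\theta$ is
\[
\sigma'\,\partial_\sigma U_\sigma u+\omega_\theta'\;\nabla U_\sigma u\cdot(z\cos\omega_\theta-x\sin\omega_\theta),
\]
with both functions evaluated at the same point. The parameter $\sigma$ stays in a compact subset of $(0,1)$, so that $\|\partial_\sigma U_\sigma u\|_8\leq C\|u\|_8$ by analyticity. Under $\gamma\otimes\gamma$, the vector $z\cos\omega_\theta-x\sin\omega_\theta$ is standard Gaussian and independent of the point of evaluation. The second term therefore has $L^8$-norm at most $C\||\nabla U_\sigma u|\|_8\leq C\|u\|_8$. This proves (\ref{gauss}).

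Next, $\Psi_\theta'=V(ip_\theta'f_\theta)$. The polynomial $p_\theta'$ has degree at most $q$, and $\|p_\theta'\|_2\leq\sqrt q\,t$ by the same independence and (\ref{grad}). Let $M_\theta(z)=\|p_\theta'(z,\cdot)\|_2$. Then $|\Psi'_\theta|\leq M_\theta$, and (\ref{hyper}) and admissibility give
\begin{equation}\label{M}
\|M_\theta\|_8\leq Ct,\qquad E[M_\theta(Z)^2]\leq Ct^2.
\end{equation}
Moreover, Lemma \ref{harnack} shows that, for every $\eta\in(0,1/2)$ and every $z$,
\begin{equation}\label{Aprime}
|A_\theta'|\leq2|\Psi_\theta|\,|\Psi_\theta'|\leq C_\eta\,M_\theta\,A_\theta^{1-\eta}.
\end{equation}

{\it Step 2: transfer to $Z$.}
We drop the index $\theta$ and define
\[
\lambda=\frac{\langle\Phi,\Psi\rangle}{A},\qquad D=A^2\lambda'=A\,\langle\Phi,\Psi\rangle'-A'\,\langle\Phi,\Psi\rangle.
\]
The last expression is linear in $\Phi$ and vanishes when $\Phi$ is replaced by $\Psi$. We may therefore replace $\Phi$ by $W$ in it, which gives $|D|\leq|W'|+3M|W|$. By Step 1, $\|D\|_4\leq Cte^{-cm}$.

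Let $(X_1,\widetilde X_1)$ and $(X_2,\widetilde X_2)$ be two independent pairs of standard Gaussian vectors, each pair being jointly Gaussian with cross-covariance $\frac14I_n$. Then
\[
A(z)=E\big[e^{ip_\theta(z,X_1)-ip_\theta(z,\widetilde X_1)}\big],\qquad
\langle\Phi,\Psi\rangle(z)=E\big[\varphi_\theta(z,X_2)\,e^{-ip_\theta(z,\widetilde X_2)}\big].
\]
Differentiating in $\theta$, we get $D(z)=E[Q_0e^{i\Pi_0}]$ with
\begin{eqnarray*}
\Pi_0&=&p_\theta(z,X_1)-p_\theta(z,\widetilde X_1)-p_\theta(z,\widetilde X_2),\\
Q_0&=&\varphi_\theta'(z,X_2)-i\varphi_\theta(z,X_2)\big(p'_\theta(z,\widetilde X_2)+p'_\theta(z,X_1)-p'_\theta(z,\widetilde X_1)\big).
\end{eqnarray*}
Since $\Pi_0$ has total degree at most $q$, its terms of degree $q$ in $z$ do not involve the Gaussian vectors. They cancel when $D$ is multiplied by its conjugate. Hence $|D|^2$ is of lower order, with a weight of degree at most $2(m+q)$ and of norm at most $C^{m+1}t^2$. By (\ref{star}),
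\[
E\big[|D(Z)|^2\big]\leq Ct^2e^{-cm}+C^{m+1}t^3e^{-cK}.
\]
In the same way, $|\Phi|^2-A$ is a sum of two functions of lower order. Its modulus is at most $|W|(|W|+2)$, so that
\[
\big|E[(|\Phi|^2-A)(Z)]\big|\leq Ce^{-cm}+C^{m+1}te^{-cK}.
\]
We now fix $c_2\leq1/8$ so small that both right-hand sides are negligible. Thus there exists $c_3>0$ such that
\begin{equation}\label{D}
|W_0|+\sup_\theta E\big[|D_\theta(Z)|\big]+\sup_\theta\big|E[(|\Phi_\theta|^2-A_\theta)(Z)]\big|\leq Ct^Ce^{-c_3K}.
\end{equation}
As $|\Phi|^2$ is a polynomial of degree at most $K$, we also have
\begin{equation}\label{crude}
E\big[|W(Z)|^2\big]\leq2+4\big\||\Phi|\big\|_4^2\leq C.
\end{equation}

{\it Step 3: $A_\theta(Z)$ stays away from zero.}
Let $c_*$ be the constant of Lemma \ref{small} for $\alpha_1=\sin\omega_{\theta_1}$. Put
\[
\delta=\exp\big(-\min(c_*,c_3/4)K\big),\qquad\mathcal B=\Big\{\min_{0\leq\theta\leq\theta_1}A_\theta(Z)\leq\delta\Big\}.
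\]
We apply Lemma \ref{small} to $Z$. In view of (\ref{A}) and of $\|U_{\tau_\theta}f\|_2^2\geq a$, it gives
\[
P\big(A_\theta(Z)\leq2\delta\big)\leq Ca^{-1}t\,\delta^{c_*}\qquad\mbox{for each }\theta.
\]
Suppose that $a>2\delta$. On $\mathcal B$, the path $\theta\mapsto A_\theta(Z)$ crosses the interval $[\delta,2\delta]$. By (\ref{Aprime}),
\[
\one_{\mathcal B}\leq\frac1\delta\int_0^{\theta_1}|A_\theta'(Z)|\,\one_{\{A_\theta(Z)\leq2\delta\}}\,d\theta
\leq C_\eta\,\delta^{-\eta}\int_0^{\theta_1}M_\theta(Z)\,\one_{\{A_\theta(Z)\leq2\delta\}}\,d\theta.
\]
We choose $\eta=c_*/4$. The Cauchy-Schwarz inequality and (\ref{M}) yield
\begin{equation}\label{bad}
P(\mathcal B)\leq Ca^{-1/2}\,t^2\,\delta^{c_*/4}.
\end{equation}
This remains true when $a\leq2\delta$, since $a^{-1/2}\delta^{c_*/4}\geq2^{-1/2}$ in that case.

\smallskip
{\it Step 4: $W_{\theta_1}(Z)$ is small.}
We have $\langle W,\Psi\rangle=A(\lambda-1)$. Outside $\mathcal B$, it follows that
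\[
|\langle W_{\theta_1},\Psi_{\theta_1}\rangle(Z)|\leq|\lambda_{\theta_1}(Z)-1|\leq\delta^{-1/2}|W_0|+\delta^{-2}\int_0^{\theta_1}|D_\theta(Z)|\,d\theta.
\]
By (\ref{D}) and the choice of $\delta$, the expectation of the right-hand side is negligible. On $\mathcal B$ we use the Cauchy-Schwarz inequality, (\ref{crude}) and (\ref{bad}). As $a\leq1$, we obtain
\begin{equation}\label{first}
I:=E\big[|\langle W_{\theta_1},\Psi_{\theta_1}\rangle(Z)|\big]\leq a^{-1/4}\varepsilon_1,\qquad\varepsilon_1\mbox{ negligible}.
\end{equation}

When $a$ is small we need a second bound. Write $\tau_{\theta_1}=2^{-b}$ with $b\in(0,1)$. Since $\sum_j\|J_jf\|_2^2=1$, Jensen's inequality gives
\[
\|A_{\theta_1}\|_2^2\leq\int A_{\theta_1}\,d\gamma=\sum_j4^{-bj}\|J_jf\|_2^2\leq a^b.
\]
The function $A_{\theta_1}$ is of lower order with weight $1$. By (\ref{crude}) and (\ref{star}),
\begin{equation}\label{second}
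I\leq C\,E[A_{\theta_1}(Z)]^{1/2}\leq Ca^{b/4}+\varepsilon_2,\qquad\varepsilon_2\mbox{ negligible}.
\end{equation}
We use (\ref{first}) if $a\geq\varepsilon_1^2$, and (\ref{second}) otherwise. In both cases $I$ is negligible. Finally, the identity $|W|^2=(|\Phi|^2-A)-2\,{\rm Re}\langle W,\Psi\rangle$ and (\ref{D}) show that $E[|W_{\theta_1}(Z)|^2]$ is negligible.

\smallskip
{\it Step 5: conclusion.}
Let $R\in\PP_k$ with $2k\leq K$, and put $T=U_s(R(\varphi-f))$. Since $R\varphi\in\PP_K$, we have
\[
-\Lambda_\rho(Rf)=\Lambda_\rho\big(R(\varphi-f)\big)=E[T(Z)]-\int T\,U_s\ell_K\,d\gamma.
\]
The operator $V$ is symmetric, and its inverse has norm $2^k$ on $\PP_k$. Therefore
\[
|T(z)|=\Big|\int V^{-1}R_{\theta_1}(z,\cdot)\;W_{\theta_1}(z)\,d\gamma\Big|\leq2^k\,\|R_{\theta_1}(z,\cdot)\|_2\,|W_{\theta_1}(z)|.
\]
It follows that
\[
|\Lambda_\rho(Rf)|\leq2^kE\big[|R(Y_\rho)|^2\big]^{1/2}E\big[|W_{\theta_1}(Z)|^2\big]^{1/2}+2^{k+1}\|R\|_4\,\big\||W_{\theta_1}|\big\|_4.
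\]
By (\ref{square}), (\ref{gauss}) and Step 4, this is at most $C^{k+1}\|R\|_2\,t^Ce^{-cK}$. Proposition \ref{weighted} is proved, and the choice $R=1$ gives Theorem \ref{phase}(i).\fin

\subsection{Lipschitz test functions}

We turn to part (ii). We may assume that $Y$ is $K$-admissible and that $K\geq2q$. The functional $\Lambda_\rho$ is integration against a signed measure $\nu$ of total mass $|\nu|(\R^n)\leq3$. By (\ref{hyper}) and (\ref{square}), $\int|F|^2d|\nu|\leq Cd$.

Let $\eta\in(0,1]$, and let $\widetilde h$ be the convolution of $h\one_{\{|x|\leq1/\eta\}}$ with the Gaussian law of covariance $\eta^2I_d$. The Lipschitz property and Markov's inequality give
\[
|h(x)-\widetilde h(x)|\leq\eta\sqrt d+\eta^2(|x|^2+d),
\]
so that $|\Lambda_\rho((h-\widetilde h)\circ F)|\leq Cd\eta$. By Fourier inversion, $\widetilde h(x)=\int w(u)e^{i\langle u,x\rangle}du$ with $|w(u)|\leq(\pi\eta)^{-d}e^{-\eta^2|u|^2/2}$. Part (i), applied to $p=\langle u,F\rangle$, then yields
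\[
|\Lambda_\rho(\widetilde h\circ F)|\leq Ce^{-cK}\int|w(u)|\Big(1+\sum_{j=1}^d|u_j|\Big)du\leq Cd\,\eta^{-2d-1}e^{-cK}.
\]
The choice $\eta=e^{-cK/(2d+2)}$ completes the proof of Theorem \ref{phase}.\fin

\section{Total variation bounds for degenerate vectors}\label{vector}

All polynomials in this section are real.

\subsection{Proof of Theorem \ref{structure}}

The main point is that a large space of polynomials always contains a non-degenerate vector, with a bound that does not depend on $n$.

\begin{lemma}\label{count}
Let $k,r\geq1$ and $L=2\binom{k+r-1}{r-1}+1$. There exists $a(k,r)>0$ such that, for every $n$, each orthonormal family $v_1,\ldots,v_L$ in $\PP_k$ contains a subfamily $G$ of $r$ elements with $E[\det\Gamma_G(N)]\geq a(k,r)$.
\end{lemma}
{\it Proof}. Let $\Sph$ be the unit sphere of $\R^L$, with its uniform probability measure. Let $\mathcal W$ be the finite-dimensional space of maps $w:\Sph\to\R^L$ whose components are restrictions of polynomials of degree at most $k$. With $\nabla_\Sph$ the tangential gradient, put
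\[
\mathcal J(w)=\sum_{I\subset\{1,\ldots,L\},\,|I|=r}\ \int_\Sph\det\big(\langle\nabla_\Sph w_i,\nabla_\Sph w_j\rangle\big)_{i,j\in I}.
\]
This is a continuous function on $\mathcal W$.

We first check that $\mathcal J(w)>0$ when the components of $w$ are linearly independent. Otherwise, the maximal rank $r'$ of the differential of $w$ is at most $r-1$. Let $u_0$ be a point where it is attained. Let $\Sph'$ be a great sphere of dimension $r'$ through $u_0$, on whose tangent space at $u_0$ the differential is injective. By the constant rank theorem, $w$ maps a neighbourhood of $u_0$ in $\Sph$ into $w(\Sph')$. A linear combination of the $w_i$ that vanishes on $\Sph'$ thus vanishes near $u_0$, hence on $\Sph$ by analyticity. So the $w_i$ remain linearly independent on $\Sph'$. But the polynomials of degree at most $k$ on $\Sph'$ are spanned by the monomials whose last exponent is $0$ or $1$. Their dimension is at most $2\binom{k+r'}{r'}<L$, a contradiction.

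Now let $X_1,\ldots,X_L$ be independent with law $\gamma$, and define a random element of $\mathcal W$ by
\[
w_i(u)=v_i(u_1X_1+\ldots+u_LX_L),\qquad u\in\Sph.
\]
We have $E\int_\Sph|w|^2=L$. If $(e_j)$ is the canonical basis of $\R^L$, then $\det(w_i(e_j))=\det(v_i(X_j))$ is a polynomial of degree at most $kL$, with second moment $L!$ by orthonormality. By (\ref{hyper}) and the Paley-Zygmund inequality, its modulus is at least $1/2$ with probability at least $p_0=p_0(k,r)>0$. Hence, with probability at least $p_0/2$, the map $w$ belongs to the compact set
\[
\Big\{w\in\mathcal W:\ \int_\Sph|w|^2\leq2L/p_0,\ |\det(w_i(e_j))|\geq1/2\Big\}.
\]
This set depends only on $(k,r)$, and $\mathcal J$ is positive on it. Consequently $E[\mathcal J(w)]\geq c(k,r)>0$.

It remains to compute $E[\mathcal J(w)]$. Fix $u\in\Sph$ and let $X=\sum_ju_jX_j$. In an orthonormal basis of the tangent space, the derivatives of $w_i$ at $u$ are $\langle\nabla v_i(X),X^{(l)}\rangle$, $1\leq l\leq L-1$, where $X,X^{(1)},\ldots,X^{(L-1)}$ are independent with law $\gamma$. Given $X$, each Gram matrix in the definition of $\mathcal J$ is thus a Wishart matrix with $L-1$ degrees of freedom. We deduce that
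\[
E[\mathcal J(w)]=(L-1)\cdots(L-r)\sum_{|I|=r}E\big[\det\Gamma_{(v_i)_{i\in I}}(N)\big],
\]
and the lemma follows.\fin

We can now prove Theorem \ref{structure}. Let $r\geq1$ be the maximal rank of the differential of $F$. After relabelling, $(F_1,\ldots,F_r)$ has rank $r$ at some point, so that its image has non-empty interior. The polynomials of degree at most $k_1$ in $F_1,\ldots,F_r$ therefore form a subspace of $\PP_{qk_1}$ of dimension $\binom{k_1+r}r$. We choose $k_1=k_1(q,d)$ so large that
\[
\binom{k_1+r}r>2\binom{qk_1+r-1}{r-1}.
\]
This is possible because the two sides have degrees $r$ and $r-1$ in $k_1$. Lemma \ref{count} provides $G=(G_1,\ldots,G_r)$ in this subspace satisfying (i). In particular, the image of $G$ has non-empty interior.

Fix $j\leq d$. The polynomials of degree at most $k_2$ in $G_1,\ldots,G_r,F_j$ belong to $\PP_{qk_1k_2}$ and are polynomial functions of $F$. Any $r+1$ of them thus have an identically vanishing Malliavin determinant. By Lemma \ref{count}, used with $r+1$, they span a space of dimension at most $2\binom{qk_1k_2+r}r$. For $k_2=k_2(q,d)$ large, this is less than the number $\binom{k_2+r+1}{r+1}$ of monomials. Hence there is a non-zero polynomial $A_j(u,T)$ on $\R^r\times\R$, of degree at most $k_2$, such that $A_j(G,F_j)\equiv0$.

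Let $S_1,\ldots,S_M$ be the normalizations of those polynomials
\[
(\partial_T^lA_j)(G,F_j),\qquad1\leq j\leq d,\quad1\leq l\leq k_2,
\]
that are not identically zero. Let $b_j(u)$ be the leading coefficient of $A_j$ as a polynomial in $T$. Then $b_j(G)\not\equiv0$, since the image of $G$ has non-empty interior. It follows that $A_j$ has positive degree in $T$, and that $b_j(G)$ is proportional to one of the $S_i$.

Suppose that no $S_i$ vanishes at $x$. Then $F_j(x)$ is a root of the non-zero polynomial $A_j(G(x),\cdot)$, and the signs of the $S_i(x)$ determine the signs of all the derivatives of this polynomial at that root. By Thom's lemma \cite[Section 2.1]{BPR}, a real root of a non-zero polynomial is determined by the signs, in $\{-1,0,1\}$, of the successive derivatives there. So $F_j(x)$ is a function of $G(x)$ and of the signs of the $S_i(x)$. This function is semi-algebraic, hence Borel, and (ii) is proved.\fin

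\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Constants now depend on $(q,d,\rho)$. To prove (\ref{maineq}), we may assume that $Y$ is $K$-admissible, that $K$ is large and that $F$ is not constant. As before, $\nu$ is the signed measure representing $\Lambda_\rho$, and we must bound $\nu(F\in B)$.

Take $G$ and $S_1,\ldots,S_M$ from Theorem \ref{structure}. Put $\Delta=\det\Gamma_G\geq0$ and $S_0=\Delta/\|\Delta\|_2$, and note that $\|\Delta\|_2\geq a$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\varepsilon\in(0,1)$ and $\sigma\in\{-1,1\}^M$, set
\[
w_\sigma=\vartheta(S_0/\varepsilon)\prod_{j=1}^M\vartheta(\sigma_jS_j/\varepsilon).
\]

{\it Step 1: localization.}
By Theorem \ref{structure}(ii), there are Borel sets $B_\sigma\subset\R^r$ such that $\one_B(F)$ and $\sum_\sigma\one_{B_\sigma}(G)w_\sigma$ agree outside $\bigcup_{j=0}^M\{|S_j|<2\varepsilon\}$. Both functions take values in $[0,1]$.

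We have $|\nu|\leq\nu+2|U_\rho\ell_K|\gamma$. We integrate against this inequality a $(1/\varepsilon)$-Lipschitz function of $S_j$ lying between $\one_{\{|S_j|\leq2\varepsilon\}}$ and $\one_{\{|S_j|\leq3\varepsilon\}}$. Theorem \ref{phase}(ii) and (\ref{cw}) give
\[
|\nu|(|S_j|<2\varepsilon)\leq C\varepsilon^{-1}e^{-cK}+4\gamma(|S_j|\leq3\varepsilon)^{1/2}\leq C\big(\varepsilon^{-1}e^{-cK}+\varepsilon^c\big).
\]
Let $\nu_\sigma$ be the image of $w_\sigma\nu$ under $G$. We have shown that
\begin{equation}\label{loc}
|\nu(F\in B)|\leq\sum_\sigma|\nu_\sigma(B_\sigma)|+C\big(\varepsilon^{-1}e^{-cK}+\varepsilon^c\big).
\end{equation}

{\it Step 2: regularity of $\nu_\sigma$.}
Let $\psi:\R^r\to[-1,1]$ be smooth with compact support, and let $i\leq r$. Put $v=\sum_j\Gamma^*_{ij}\nabla G_j$, where $\Gamma^*$ is the adjugate of $\Gamma_G$. Then $\langle\nabla(\psi\circ G),v\rangle=\Delta\,\partial_i\psi(G)$. Write $\bar\rho=\sqrt{1-\rho^2}$. A Gaussian integration by parts in $x$ gives, for every $y$,
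\[
U_\rho\big(\partial_i\psi(G)\,w_\sigma\big)(y)=\int\psi(G)\left\{\frac{w_\sigma}{\bar\rho\,\Delta}\big(\langle x,v\rangle-\bar\rho\,{\rm div}\,v\big)-\Big\langle\nabla\frac{w_\sigma}\Delta,v\Big\rangle\right\}\gamma(dx),
\]
where the functions are evaluated at $\rho y+\bar\rho x$. On the support of $w_\sigma$ we have $\Delta\geq a\varepsilon$. The expression in braces is therefore bounded by
\[
C\varepsilon^{-2}\Big(\big|\langle x,v\rangle-\bar\rho\,{\rm div}\,v\big|+\sum_{j=0}^M|\langle\nabla S_j,v\rangle|\Big).
\]
Each term is the modulus of a polynomial in $(y,x)$ of bounded degree. By (\ref{hyper}) and (\ref{grad}), these polynomials have bounded norm in $L^2(\gamma\otimes\gamma)$. We integrate in $y$ against the law of $Y$, using (\ref{square}), and against $\ell_K\gamma$, using $\|\ell_K\|_2\leq2$. This yields
\[
\Big|\int\partial_i\psi\,d\nu_\sigma\Big|\leq C\varepsilon^{-2}.
\]
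Consequently, a translation by $u\in\R^r$ changes $\nu_\sigma$ by at most $C|u|\varepsilon^{-2}$ in total variation norm.

\smallskip
{\it Step 3: conclusion.}
Let $\psi_\sigma$ be the convolution of $\one_{B_\sigma}$ with the Gaussian law of covariance $\varepsilon^6I_r$. By Step 2,
\[
\Big|\nu_\sigma(B_\sigma)-\int\psi_\sigma\,d\nu_\sigma\Big|\leq C\varepsilon.
\]
The product $\psi_\sigma(G)w_\sigma$ is a function of $(G,S_0,\ldots,S_M)$ which is bounded by $1$ and has Lipschitz constant at most $C\varepsilon^{-3}$. By Theorem \ref{phase}(ii), $|\int\psi_\sigma\,d\nu_\sigma|\leq C\varepsilon^{-3}e^{-cK}$. Inserting these bounds in (\ref{loc}), we get, with $c\leq1$,
\[
|\nu(F\in B)|\leq C\big(\varepsilon^{-3}e^{-cK}+\varepsilon^c\big).
\]
The choice $\varepsilon=e^{-cK/4}$ proves (\ref{maineq}).

We return to a general $Y$. The function $U_\rho\ell_K-1$ is centered and has $L^2$-norm at most $\rho\chi_K$. Its integral over any set is thus at most $\rho\chi_K/2$ in modulus, and (\ref{tv}) follows. Inequality (\ref{contig}) follows from the Cauchy-Schwarz inequality and $\|U_\rho\ell_K\|_2\leq1+\chi_K$.\fin

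\subsection{Multiple integrals and optimality of the rate}\label{last}

{\it Proof of Corollary \ref{chaos}}. Since $K\geq2q$, every polynomial $R$ of degree at most $q$ in finitely many coordinates satisfies $E[R(Y_\rho)^2]\leq(1+\chi_K)3^q\|R\|_2^2$. The polynomials approximating $I_{q_i}(f_i)$ form a Cauchy sequence in the Gaussian $L^2$-norm, so that their values at $Y_\rho$ converge in $L^2$ as well. Inequality (\ref{tv}) applies to the $n$th approximation, with constants independent of $n$. We conclude by the lower semicontinuity of $d_{TV}$ under convergence in law of both arguments.\fin

\noindent{\it Proof of Remark \ref{rem}, point 1}. Let $n=1$, and let $Y$ follow the Gauss-Hermite quadrature law with $K$ nodes. It is carried by the zeros of $H_K$, which lie in $[-2\sqrt K,2\sqrt K]$, and it has Gaussian moments up to order $2K-1$. In particular $\chi_K=0$. Taking expectations at $Y$ in the identity
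\[
H_K^2=\sum_{j=0}^Kj!\binom Kj^2H_{2K-2j},
\]
we find $E[H_{2K}(Y)]=-K!$, and hence $E[H_{2K}(Y_\rho)]=-\rho^{2K}K!$. The formula $H_{2K}(x)=E[(x+iN)^{2K}]$ shows that $E[H_{2K}(Y_\rho)^2]+E[H_{2K}(N)^2]\leq(CK)^{2K}$. By the Cauchy-Schwarz inequality,
\[
\rho^{4K}(K!)^2\leq2\,d_{TV}(Y_\rho,N)\,(CK)^{2K}.
\]
Since $K!\geq(K/e)^K$, we conclude that $d_{TV}(Y_\rho,N)\geq e^{-C_\rho K}$.\fin

\end{document}
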